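\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfV}{\mathfrak{V}}
\newcommand{\dRFF}{\mathrm{dR}^{\mathrm{FF}}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\step}[1]{\par\noindent{\it Step #1: }}
\DeclareMathOperator{\RigDA}{RigDA}
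\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\uhom}{\underline{Hom}}

\begin{document}
\title{The de Rham-Fargues-Fontaine cohomology of singular families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Bras and Vezzani proved that the de Rham-Fargues-Fontaine cohomology groups of a smooth proper rigid space $V$ over a perfectoid space $P$ of characteristic $p$ are vector bundles on the Fargues-Fontaine curve. We treat families which are neither smooth nor flat. If $V\to P$ is proper and of finite presentation and $P$ is quasi-compact, then $P$ is covered by finitely many locally closed perfectoid subspaces over which the motive of $V$ is dualizable and the cohomology groups are vector bundles of constant rank. The proof rests on a flattening theorem over arbitrary perfectoid bases of characteristic $p$, and on a generic dualizability theorem for motives of proper maps of rigid varieties.
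\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the cohomology of degenerating families over a perfectoid base. Let $P$ be a perfectoid space of characteristic $p$ which is \emph{admissible}, that is, quasi-separated and locally of finite Krull dimension. Le Bras and Vezzani \cite{LBV} construct a realization
$$
\dRFF_P\colon\RigDA(P)\to\QCoh(\mcX(P))^{\mathrm{op}}
$$
of rigid analytic motives in solid sheaves on the relative Fargues-Fontaine curve. It interpolates the overconvergent de Rham realizations over the untilts of $P$. For $f\colon V\to P$ locally of finite type, put $M(V/P)=f_!f^!\Q$ and write $\dRFF_P(V)$ for the realization of this motive. The finiteness statement in their main theorem says that the realization is a perfect complex with locally free cohomology in two cases: for smooth and proper $V$, and for compact motives when $P$ is a point.

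In a singular family the ranks jump, and one expects the same statement to hold piece by piece. There are two obstacles. Even over the perfection of a rigid variety, generic smoothness fails and resolution of singularities is not available. Over a general $P$ there is moreover no noetherian induction, and it is not clear that the Betti numbers of the fibers are bounded. We prove the following (see Section \ref{sec:fin}).

\begin{thm*}
Let $P$ be a quasi-compact perfectoid space of characteristic $p$, and let $V\to P$ be proper and of finite presentation. Then $P$ is covered by finitely many locally closed perfectoid subspaces $Q$ with the following properties.
\begin{enumerate}
\item The motive $M(V_Q/Q)$ is dualizable, and its formation commutes with any base change.
\item There are integers $b_i(Q)$ such that, for every admissible perfectoid space $Q'$ over $Q$, the complex $\dRFF_{Q'}(V_{Q'})$ is perfect and its $i$-th cohomology sheaf is a vector bundle of rank $b_i(Q)$ on $\mcX(Q')$. These bundles commute with base change. If $P$ is admissible one can take $Q'=Q$.
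\item Suppose that $V$ is flat over $P$, or is a base change of a proper map of rigid varieties, or is the analytification of a proper scheme of finite presentation. Then, locally on $P$, one can take for the subspaces $Q$ the strata of a finite filtration by Zariski closed subspaces, each defined by finitely many equations.
\end{enumerate}
\end{thm*}

Finite presentation is understood as in complex geometry: $V$ is locally cut out by finitely many equations, and the ideals they generate agree on overlaps (Definition \ref{dfn:fp}). Smooth proper spaces are of finite presentation, and so are their closed subspaces defined by an ideal sheaf of finite type on the Berkovich space. The theorem becomes false if one drops properness, or if one only asks the \emph{closures} of the ideals to agree (Example \ref{exm:sharp}). We have not been able to decide whether the refinement (3) holds without its extra hypothesis.

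Several finiteness theorems are close to this one. Motives of smooth proper maps are dualizable by \cite{AGV}, and so are compact Berkovich motives over a geometric point \cite{Sch}. The analytic de Rham stacks of \cite{ABLRS} provide coefficients and six functors, with finiteness and duality in the smooth proper case. For singular families, Bhatt and Hansen \cite{BH} prove that proper direct images of \'etale sheaves preserve Zariski-constructibility on rigid varieties of characteristic zero; they use resolution of singularities and generic smoothness. None of these results covers a singular family over a perfectoid base.

The proof has two main parts. The first concerns a proper map $X\to S$ of rigid varieties in characteristic $p$. Gabber's local uniformization \cite{ILO} gives smooth hypercovers near a generic fiber, but only locally on $X$. We show that the locus where such hypercovers exist is Zariski open in $X$, and deduce that the motive of $X$ is dualizable on a dense Zariski open subset of $S$. Gabber's theorem has been applied to rigid spaces before, for instance in \cite{Ber,AHLS}. The use of a Gauss point as a generic point comes from \cite{Duc18,BH}, and the descent of uniformizations by Popescu's theorem from \cite[Expos\'e III]{ILO}.

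The second part is a flattening theorem over perfectoid bases. Its plan is that of the local flattening of Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}; for Berkovich spaces over a field see \cite{Duc21,Fer}. In those works the flattening ideal is finitely generated because the base is noetherian. Here it has infinitely many generators. The key point (Proposition \ref{prop:est}) is that, by properness, finitely many of them dominate all the others.

Section \ref{sec:noeth} proves generic dualizability over rigid varieties. Section \ref{sec:flat} reduces flat families to that case by deformation theory, and Section \ref{sec:flatten} reduces arbitrary families to flat ones. In Section \ref{sec:fin} we conclude and discuss the hypotheses.

\section{Motives of proper maps of rigid varieties}\label{sec:noeth}

Rigid spaces are those of \cite{FK,AGV}. They include perfectoid spaces, and rigid varieties, which we allow to be non-reduced. A map is \emph{proper} if it has a proper formal model locally on the target. Motives are \'etale and have rational coefficients. We use the following facts from \cite[Sections 2.2, 2.3, 2.9 and 4.1]{AGV}. The categories $\RigDA$ satisfy localization and \'etale descent, and are invariant under universal homeomorphisms. Smooth pullbacks commute with products and internal Homs. For a proper map $f\colon X\to S$, the functor $f_*=f_!$ commutes with base change and satisfies the projection formula. In particular
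\begin{equation}\label{eq:dual}
M(X/S)\cong\uhom(f_*\Q,\Q).
\end{equation}
So if $f_*\Q$ is dualizable, then $M(X/S)$ is dualizable and commutes with base change.

In this section $K$ is a perfect non-archimedean field of characteristic $p$, with pseudo-uniformizer $\pi$.

\begin{thm}\label{thm:generic}
Let $f\colon X\to S$ be a proper map of rigid varieties over $K$, with $S$ affinoid. Then $f_*\Q$ is dualizable on a dense Zariski open subset of $S$.
\end{thm}

\subsection{Descent along truncated hypercovers}

\begin{lemma}\label{lem:desc}
Let $U$ be an affine scheme of dimension $\leq N$ and of finite type over an affinoid $K$-algebra, and let $g\colon U^{\an}\to S$ be a map of rigid varieties. Suppose that there is an $N$-truncated h-hypercover $Y_\bullet\to U$ by affine schemes of finite type such that every $Y_i^{\an}$ is smooth over $S$. Then $g^*$ commutes with products and internal Homs.
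\end{lemma}

\begin{proof}
We work with separated $U$-schemes of finite type.
\step1 By \cite[Theorems 3.3.25 and 3.3.30]{CD}, a complex $\mcF$ of presheaves of $\Q$-vector spaces is an h-hypersheaf if it has Nisnevich descent and satisfies the following condition. Let $q\colon Y'\to Y$ be proper and surjective, with an action of a finite group $G$. Let $Z\subset Y$ be closed, and suppose that over $Y\setminus Z$ the map $q$ is a $G$-torsor followed by a finite universal homeomorphism. Then
$$
\mcF(Y)\cong\mcF(Y')^G\times_{\mcF(q^{-1}Z)^G}\mcF(Z).
$$
This applies to the mapping complexes $\mcF(Y)=\map_{Y^{\an}}(E,F)$ of the pullbacks of two motives $E,F$ on $U^{\an}$. Indeed, by localization the corresponding statement about direct images of $F$ can be checked over $Z^{\an}$, where it is proper base change, and over the complement, where it follows from \'etale descent and invariance under universal homeomorphisms.
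\step2 Let $C$ be the complex of free h-sheaves $\Q(Y_N)\to\cdots\to\Q(Y_0)$. There is a triangle $\mcK[N]\to C\to\Q(U)$, where $\mcK$ is a sheaf. The h-cohomology of a sheaf of $\Q$-vector spaces vanishes above the Krull dimension (\cite[Section 3.4]{Voe}; see also \cite{GL}). So $H^{N+1}_h(U,\mcK)=0$, and $\Q(U)$ is a retract of $C$. Therefore a map of h-hypersheaves which is invertible on each $Y_i$ is invertible on $U$.
\step3 Let $E$ be a motive on $U^{\an}$ and let $F_\alpha,F,L$ be motives on $S$. We form products and internal Homs on $S$, and consider the maps of hypersheaves
\begin{gather*}
\map_{Y^{\an}}(E,\textstyle\prod F_\alpha)\to\prod\map_{Y^{\an}}(E,F_\alpha),\\
\map_{Y^{\an}}(E,\uhom(L,F))\to\map_{Y^{\an}}(E\otimes L,F).
\end{gather*}
They are invertible when $Y^{\an}$ is smooth over $S$, hence for $Y=U$.
\end{proof}

\subsection{The resolvable locus}
For now, let $S=\Spa K\langle t_1,\dots,t_d\rangle$ and put $N=\dim X$.

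\begin{dfn}
Let $\Spa B\subset X$ be an affinoid open subset. A prime of $B$ is \emph{resolvable} if it lies in the image of an affine \'etale $B$-scheme $U$ which has a hypercover as in Lemma \ref{lem:desc}.
\end{dfn}

The resolvable primes form an open subset of $\Spec B$. These subsets glue.

\begin{prop}\label{prop:locus}
There is a Zariski closed subset $Z\subset X$ whose trace on each affinoid open subset consists of the points with non-resolvable support.
\end{prop}

\begin{proof}
Let $B\to B'$ be a rational localization, and let $\mathfrak p'$ be a prime of $B'$ above $\mathfrak p$. We have to show that $\mathfrak p$ is resolvable if $\mathfrak p'$ is; the converse follows by base change. Write $B=T/\mathfrak b$ with $T=K\langle t,x_1,\dots,x_m\rangle$, and $B'=T'/\mathfrak bT'$ with $T'$ a rational localization of $T$.
\step1 Let $E$ be a $T$-algebra with derivations extending the $\partial/\partial x_i$. Call an affine $E$-scheme \emph{Jacobian} if it is covered by finitely many open subsets $\Spec E[y]/(g_1,\dots,g_c)$, on each of which a $c\times c$ minor of $(\partial g/\partial x,\partial g/\partial y)$ is invertible. A \emph{resolution over $E$} is an $N$-truncated h-hypercover of $\Spec E/\mathfrak bE$ by Jacobian $E$-schemes. Resolutions are stable under base change along maps compatible with the derivations. They descend to a finite stage of a filtered colimit, because h-covers do \cite[Section 6]{Ryd}.

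Suppose that $E$ is \'etale over $T$ or $T'$. Then an affine $E$-scheme $Y$ of finite type is Jacobian if and only if $Y^{\an}$ is smooth over $S$. This is the Jacobian criterion at the closed points of $Y$, where the algebraic and analytic local rings have the same completion. \'Etale algebras lift locally along surjections. So a prime of $B$ is resolvable if and only if it has an \'etale neighborhood $\Spec E\to\Spec T$ with a resolution over $E$, and likewise for $B'$.
\step2 For any $T$-algebra $E$ put $E^{(p)}=E\otimes_{T,\mathrm{Frob}}T$, viewed as a $T$-algebra through the second factor. The derivations $\partial/\partial x_i$ are $T^p$-linear, so they act on $E^{(p)}$ through the second factor, functorially in $E$. If $E$ is \'etale over $T$ or $T'$, the relative Frobenius $E^{(p)}\to E$ is an isomorphism compatible with the derivations.

Let $E'$ be an \'etale neighborhood of $\mathfrak p'$ over $T'$ which has a resolution. The map $T\to T'$ is regular, since $T$ is excellent and the completed local rings at closed points agree. By Popescu's theorem \cite{Pop}, $E'$ is a filtered colimit of smooth $T$-algebras $E_\alpha$. Then $E'\cong\varinjlim E_\alpha^{(p)}$, so there is a resolution over some $E_\alpha^{(p)}$. As $E_\alpha$ is smooth and has a prime above $\mathfrak p$, there is a map $E_\alpha\to E$ to an \'etale neighborhood of $\mathfrak p$. Base change gives a resolution over $E^{(p)}\cong E$.
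\end{proof}

\subsection{The generic fiber}
Put $S_n=\Spa K\langle t^{1/p^n}\rangle$ and $X_n=X\times_SS_n$. Let $Z_n$ be the closed set attached to $X_n\to S_n$ by Proposition \ref{prop:locus}. Through the homeomorphisms $X_n\to X$ we view the $Z_n$ as Zariski closed subsets of $X$. They decrease, so they stabilize, because $X$ is quasi-compact.

\begin{prop}\label{prop:gauss}
For large $n$, the set $Z_n$ has no point above the Gauss point $\eta$ of $S$.
\end{prop}

\begin{proof}
It suffices to show that each point $\xi$ above $\eta$ lies outside some $Z_n$. Choose an affinoid $\Spa(T/\mathfrak b)$ containing $\xi$, with $T$ as before. Put $T_n=K\langle t^{1/p^n},x\rangle$ and $T_\infty=\bigcup T_n$. Let $L$ be the completed perfection of the residue field of $\eta$.

The map $T_n\to L\langle x\rangle$ is flat. Indeed, $L^\circ/\pi$ is a localization of $(K^\circ/\pi)[t^{1/p^\infty}]$, so $T_n^\circ\to L^\circ\langle x\rangle$ is flat modulo $\pi$. A finite $T_n$-module has a finitely generated $T_n^\circ$-lattice, and this lattice has a resolution by finite free modules \cite{FGK}. After base change to $L^\circ\langle x\rangle$ the resolution is exact in positive degrees modulo $\pi$, hence exact there by completeness.

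Let $E$ be the local ring of $T_\infty$ at the prime defined by $\xi$. This prime comes from $L\langle x\rangle$, so $E$ has a faithfully flat map to a regular local ring. Hence $E$ is noetherian and regular. The $x_i$ form a $p$-basis of $E$. So $E$ is excellent by Kunz's theorem \cite{Kun}, and $\Omega_{E/\F_p}$ is free on the $dx_i$.

Gabber's theorem \cite[Expos\'e VII, Th\'eor\`eme 1.1]{ILO} says that a quasi-excellent noetherian scheme has an h-cover by regular schemes. Applying it to successive coskeleta, we get an $N$-truncated h-hypercover of $\Spec E/\mathfrak bE$ by regular affine schemes. These are Jacobian. Indeed, a regular closed subscheme of $\Spec E[y]$ is locally cut out by part of a regular system of parameters, and at every point the map $\mathfrak m/\mathfrak m^2\to\Omega_{E[y]/\F_p}\otimes\kappa(\mathfrak m)$ is injective, because $\F_p$ is perfect. This resolution descends to $T_n[1/u]$ for some $n$ and some $u$ with $u(\xi)\neq0$.
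\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
We may assume that $S$ is reduced and irreducible. Choose a Noether normalization $\nu\colon S\to\B^d$. Over a dense Zariski open subset, $\nu$ is a universal homeomorphism followed by a finite \'etale map, so $f_*\Q$ is a direct summand of $\nu^*\nu_*f_*\Q$ there. We may thus assume that $S=\B^d$. We may also replace $S$ by $S_n$, and so assume that $Z$ has no point above $\eta$.

The image $f(Z)$ is Zariski closed by the proper mapping theorem, and it does not contain $\eta$. We restrict to its complement. The commutation of $f^*$ with products and internal Homs can be checked \'etale locally on $X$, so it now follows from Lemma \ref{lem:desc}. Hence $f^*$ has a left adjoint $f_\sharp$ satisfying the projection formula. The adjunctions $f_\sharp\dashv f^*\dashv f_*$ are then linear over $\RigDA(S)$. Composing them gives a linear adjunction between $f_\sharp\Q\otimes-$ and $f_*\Q\otimes-$, which is a duality between $f_\sharp\Q$ and $f_*\Q$.
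\end{proof}

\section{Flat families over a perfectoid base}\label{sec:flat}

This section is auxiliary, and its method is classical. The deformation argument is Schlessinger's construction of a hull \cite{Schl} over a non-local base; compare the argument of Conrad and Gabber in \cite[Proposition 13.15]{BMS} and the formal charts of \cite[Section 18.2.5]{SAG}.

In this section and the next, $P=\Spa(R,R^+)$ is affinoid perfectoid of characteristic $p$, with pseudo-uniformizer $\pi$. We put $K=\F_p(\!(\pi^{1/p^\infty})\!)$ and give $R$ its spectral norm. We write $\mcM(P)$ for the Berkovich spectrum and $\mcH(t)$ for the completed residue field at $t$. A subscript $t$ denotes base change to $\mcH(t)$.

Let $f$ be a finite column of functions on an open subset of $\A^n_P$. Its zero locus $Z(f)$ is the fiber of $f$ over $0$ in rigid spaces. A \emph{relation} of $f$ is a row $a$ with $af=0$. A matrix of functions $\rho$ is \emph{complete for $f$ at $t$} if the rows of $\rho_t$ are relations of $f_t$ and generate the sheaf of all such relations. This does not require $\rho f=0$.

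\begin{dfn}\label{dfn:flat}
Let $V$ be a rigid space over a perfectoid space $Q$ of characteristic $p$.
\begin{enumerate}
\item $V$ is \emph{flat} if it is locally isomorphic to some $Z(f)\subset\B^n_U$, with $U\subset Q$ affinoid open, for which there is a matrix $\rho$ that satisfies $\rho f=0$ and is complete at every point of $U$.
\item $V$ is \emph{of noetherian origin} if $V\cong W\times_SQ$, where $W\to S$ is a proper map of rigid varieties over a perfect non-archimedean field and $S$ is affinoid.
\end{enumerate}
\end{dfn}

Condition (1) is the usual criterion of flatness by lifting of relations. Smooth spaces satisfy it, with $\rho$ the matrix of Koszul relations.

\subsection{Formal models}

\begin{lemma}\label{lem:model}
Let $s\in P$ be a point of any rank. Let $f$ and $\rho$ have entries in $R\langle x\rangle$, with $\rho f=0$ and $\rho$ complete at $s$. For an affinoid open subset $U\ni s$, let $B_U$ be the image of $\mcO^+(U)\langle x\rangle$ in $\mcO(U)\langle x\rangle/(f)$. If $U$ is small enough, then $B_U$ is $\pi$-adically complete, and each $B_U/\pi^n$ is flat and finitely presented over $\mcO^+(U)/\pi^n$.
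\end{lemma}

\begin{proof}
Let $(L,L^+)$ be the completed residue field of $s$. A finitely generated $L^+\langle x\rangle$-module without $\pi$-torsion is finitely presented \cite{FGK}. So the ideal $I=(f_s)\cap L^+\langle x\rangle$ is finitely presented. The image of $\varinjlim\mcO(U)$ is dense in $L$. By Nakayama's lemma we can therefore find, for small $U$, a column $g$ in $\mcO^+(U)\langle x\rangle$ which generates $(f)$ after inverting $\pi$ and such that $g_s$ generates $I$. Like $f$, it has a matrix of relations which is complete at $s$. Approximating once more, we get a matrix $\sigma$ over $\mcO^+(U)\langle x\rangle$ with $\sigma g=0$, such that $\sigma_s$ generates the relations of $g_s$ over $L^+\langle x\rangle$.

The ring $L^+\langle x\rangle/I$ is flat over $L^+$, so $\sigma_s$ also generates the relations of $g_s$ modulo $\pi$. We have $\varinjlim\mcO^+(U)/\pi=L^+/\pi$. By \cite[11.2.6]{EGA}, the ring $(\mcO^+(U)/\pi)[x]/(g)$ is flat over $\mcO^+(U)/\pi$ for small $U$. Its module of relations is then finitely generated and commutes with base change \cite[11.3.9]{EGA}, so it is generated by $\sigma$ for small $U$.

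Now if $ag$ is divisible by $\pi$, then $a=c\sigma+\pi a'$, and $ag=\pi a'g$. Hence the ideal $(g)$ is $\pi$-saturated and closed, and $B_U=\mcO^+(U)\langle x\rangle/(g)$. Flatness modulo $\pi^n$ follows from flatness modulo $\pi$, as $B_U$ has no $\pi$-torsion.
\end{proof}

\begin{prop}\label{prop:model}
Let $V\to P$ be proper and flat. Locally on $P$, it has a formal model $\mfV$ over $R^+$ such that each $\mfV/\pi^n$ is proper, flat and finitely presented over $R^+/\pi^n$.
\end{prop}

\begin{proof}
Near a point $s\in P$, cover $V$ by finitely many $Z(f_i)$ as in Definition \ref{dfn:flat}, with formal models $\Spf B_i$ given by Lemma \ref{lem:model}. After blowing up a proper formal model of $V$, we may assume that it is covered by open subsets which are admissible blowups of the $\Spf B_i$ \cite[Chapter II, Sections 1 and 2]{FK}. A standard chart of such a blowup is given by the largest complete $\pi$-torsion-free quotient of $B_i\langle y\rangle/(a_0y_k-a_k)$, where the $a_k$ generate an open ideal. On the fiber at $s$, the function $a_0$ is invertible along the zero locus, so the $a_0y_k-a_k$ form a regular sequence there. Hence the column $(f_i,a_0y_k-a_k)$ satisfies the hypothesis of Lemma \ref{lem:model}, with the Koszul relations added to those of $f_i$.

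Pull the model back to a small neighborhood $U$ of $s$, and pass to its largest closed formal subscheme without $\pi$-torsion. This is a proper model of $V_U$, and its charts are given by the rings $B_U$ of the lemma.
\end{proof}

\subsection{Descent to a noetherian base}

\begin{prop}\label{prop:flat}
A proper flat rigid space over $P$ is, locally on $P$, of noetherian origin.
\end{prop}

\begin{proof}
Let $\mfV$ be as in Proposition \ref{prop:model}. Put $R_n=R^+/\pi^n$ and $V_n=\mfV/\pi^n$. The scheme $V_1$ descends to a proper flat scheme $W_0$ over $A_0=\Lambda/\mathfrak a$, where $\Lambda$ is a polynomial ring over $\F_p[\pi]$ with a map to $R^+$, and $\mathfrak a$ contains $\pi$ and maps into $\pi R^+$. We use the deformation theory of \cite[Chapitre III]{Ill}.
\step1 For an $A_0$-module $M$ put $T^i(M)=\Ext^i(L_{W_0/A_0},\mcO_{W_0}\otimes M)$. In any bounded range of degrees the cotangent complex can be replaced by a perfect complex \cite{LN}, and $W_0$ is proper and flat. So there is a complex $E_\bullet$ of finite free $A_0$-modules with $T^i(M)=H^i\Hom(E_\bullet,M)$ for $i\leq2$, compatibly with boundary maps. Let $d\colon E_2\to E_1$ be the differential and $B$ its image.

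Choose a basis $t_1,\dots,t_r$ of $E_1$, and put $F=\Lambda[t]$ and $I=(\mathfrak a,t)$. Let $\ell\colon I\to E_1$ be the linear part modulo $\mathfrak a$. A linear map $D\colon E_1\to M$ defines a $\Lambda$-derivation $F\to M$, whose restriction to $I$ is $D\ell$. Put $J_1=\ell^{-1}(B)$. Let $W_1$ be the deformation of $W_0$ over $F/J_1=A_0\oplus E_1/B$ given by the tautological class in $T^1(E_1/B)$.
\step2 Suppose that we have an ideal $J_n\subset J_1$ with $\ell(J_n)=B$, and a flat lift $W_n$ of $W_1$ to $F/J_n$. The obstruction to lifting $W_n$ to $F/IJ_n$ is represented by a map $o_n\colon E_2\to J_n/IJ_n$. Its image under $\ell$ is the obstruction to lifting $W_1$ to $A_0\oplus E_1$. This is the boundary of the tautological class, so, with a suitable sign convention, $\ell o_n=d+ud$ for some $u\colon E_1\to B$. We lift $u$ to $J_n/IJ_n$ and change $o_n$ by the resulting coboundary, so that $\ell o_n=d$. Let $J_{n+1}$ be the preimage in $J_n$ of the image of $o_n$. Then $\ell(J_{n+1})=B$, and $W_n$ has a flat lift $W_{n+1}$ to $F/J_{n+1}$.
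\step3 We show that this system is adic. Let $n\geq2$ and let $\iota\colon J_n/IJ_n\to J_{n-1}/IJ_{n-1}$ be the natural map. Its image $H$ is the image of $o_{n-1}$. By functoriality of obstructions, $\iota o_n=o_{n-1}+ud$ for some $u\colon E_1\to J_{n-1}/IJ_{n-1}$. Applying $\ell$ gives $\ell ud=0$. So $\nu=u\ell$ has square zero, and $\iota o_n=(1+\nu)o_{n-1}$. Thus $\nu$ preserves $H$, and $\iota o_n$ has image $(1+\nu)H=H$. This says that $J_n=J_{n+1}+IJ_{n-1}$. By induction,
$$
I^{n+1}\subset J_n\subset J_{n+1}+I^n.
$$
Hence $A=\varprojlim F/J_n$ is a quotient of the $I$-adic completion of $F$, with $A/I^n=F/(J_n+I^n)$. The $W_n$ define a proper flat formal scheme $\mathfrak W$ over $A$.
\step4 We construct compatible $\Lambda$-algebra maps $\phi_n\colon F/J_n\to R_n$ and isomorphisms $\phi_n^*W_n\cong V_n$. The map $\phi_1$ is the one through $A_0$. Given $\phi_n$, lift it to $\phi\colon F\to R_{n+1}$. This induces a map from $J_n/IJ_n$ to $M=\pi^nR_{n+1}$. As $V_n$ lifts, we have $\phi o_n=Dd$ for some $D\colon E_1\to M$. Replace $\phi$ by $\phi-D$. Since $\ell o_n=d$, the new map kills $J_{n+1}$.

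The lifts $\phi^*W_{n+1}$ and $V_{n+1}$ of $V_n$ differ by a class in $T^1(M)$, represented by some $D'\colon E_1/B\to M$. The maps $\phi\pm D'$ still kill $J_{n+1}$. They change the pullback of $W_{n+1}$ by plus or minus the class of $D'$, because the Kodaira-Spencer class of $W_1$ is the tautological one. One of them is the required $\phi_{n+1}$.
\step5 We obtain a map $A\to R^+$ along which $\mathfrak W$ pulls back to $\mfV$. It sends generators $i_k$ of $I$ into $\pi R^+$, so it factors through the $\pi$-adic completion $A'$ of $A[z]/(\pi z_k-i_k)$. This ring is topologically of finite type over $\F_p[\![\pi]\!]$. We take the generic fiber of $\mathfrak W_{A'}\to\Spf A'$ and extend scalars to $K$.
\end{proof}

\section{Flattening over a perfectoid base}\label{sec:flatten}

We now drop flatness and prove the geometric result behind the main theorem.

\subsection{Finite presentation}
An open subset is \emph{wide} if it is stable under specialization. The wide subsets of $P$ and of $\A^n_P$ are the preimages of the open subsets of the Berkovich spaces. In this section, a neighborhood of a point of rank one is always one which contains a wide neighborhood.

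\begin{dfn}\label{dfn:fp}
A \emph{chart} $(\Omega,f)$ of a rigid space $V$ over $P$ consists of a wide subset $\Omega\subset\A^n_P$, a finite column $f$ of functions on $\Omega$, and a $P$-isomorphism of $Z(f)$ with a wide subset of $V$.

Two charts $(\Omega,f)$ and $(\Omega',f')$ are \emph{compatible} if the following holds near each common point of rank one. The coordinate changes extend to $P$-maps $\phi$ from $\Omega$ to $\Omega'$ and $\psi$ from $\Omega'$ to $\Omega$. The entries of $f'\circ\phi$ and of $\psi\circ\phi-\mathrm{id}$ lie in the ideal generated by $f$, and symmetrically.

A proper rigid space over a perfectoid space is \emph{of finite presentation} if, locally on the base, it is covered by pairwise compatible charts.
\end{dfn}

In other words, the quotient sheaves $\mcO_\Omega/(f)$ are glued without taking closures of ideals.

\begin{rmk}\label{rmk:fp}
The condition is stable under base change. A proper map of rigid varieties has no boundary \cite{Tem}, so it has charts of the above kind. They are compatible, because ideals in affinoid algebras are closed. Hence spaces of noetherian origin are of finite presentation. By Proposition \ref{prop:flat}, so are all proper flat spaces, and in particular all smooth proper ones.
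\end{rmk}

By a \emph{locally closed subspace} of a perfectoid space we mean the source of a finite composition of open immersions and Zariski closed immersions of perfectoid spaces.

\begin{thm}\label{thm:flatten}
Let $V\to P$ be proper and of finite presentation. Then $P$ is covered by finitely many locally closed subspaces over each of which $V$ is of noetherian origin.
\end{thm}

Until the proof of the theorem we fix a point $s\in\mcM(P)$. To \emph{shrink} $P$ means to replace it by a rational neighborhood of $s$. Functions defined near $s$ are dense in $\mcH(s)$. When $P$ shrinks, the norm of a convergent power series over $R$ tends to the norm of its specialization at $s$.

\subsection{Privileged domains}
The next two lemmas are a version of the privileged neighborhoods of Douady \cite{Dou}. They are proved with standard bases and Schreyer's description of their relations.

We consider polyradii $r=(\theta^{w_1},\dots,\theta^{w_n})$, with $w_i$ positive integers and $\theta\in|K^\times|$, $\theta>1$. A statement holds for \emph{small} $r$ if it holds whenever $w_1\gg\cdots\gg w_n$ and $\theta$ is close enough to $1$, depending on $w$.

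\begin{lemma}\label{lem:div}
Let $f$ be a column of $m$ functions on a polydisc of radius $>1$ over $P$. There is a set $\Gamma$ of monomials such that the following holds for small $r$, after shrinking $P$. Put $A=R\langle x/r\rangle$, and let $C\subset A$ be the closed span of $\Gamma$.
\begin{enumerate}
\item There is a closed $R$-submodule $G\subset A^m$ such that the map $G\oplus C\to A$, $(q,c)\mapsto qf+c$, is an isomorphism.
\item If $L$ is a complete extension of $\mcH(s)$, no non-zero element of the ideal $(f_s)$ of $L\langle x\rangle$ is supported on $\Gamma$.
\item There is a matrix $\rho^0$ over $A$, complete at $s$, such that $h=\rho^0f$ has entries in $C$.
\item Let $\rho$ be a matrix over $A$ with $l$ rows which is complete at $s$. After shrinking $P$, the map $G\oplus A^l\to A^m$, $(q,c)\mapsto q+c\rho$, has a bounded $R$-linear section.
\end{enumerate}
\end{lemma}

\begin{proof}
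Let $I$ be the ideal of $\mcH(s)\langle x\rangle$ generated by $f_s$. Let $\widetilde I$ be the ideal of reductions of its elements of norm $\leq1$. Let $x^{\alpha_1},\dots,x^{\alpha_k}$ generate the initial ideal of $\widetilde I$ for the lexicographic order, and let $\Gamma$ be the set of monomials outside this initial ideal.
\step1 By density, after shrinking $P$ there is a matrix $M$ over $R[x]$ such that $g=Mf$ has the following property: $g_{i,s}$ has norm $1$, its reduction has leading monomial $x^{\alpha_i}$, and the coefficient of $x^{\alpha_i}$ in $g_i$ is $1$. Finitely many other monomials of $g_{i,s}$ have a coefficient of absolute value $1$, and they have smaller $w$-weight. The rest of $g_{i,s}$ has norm $<1$ and overconverges. So for small $r$, and after shrinking $P$,
$$
\|g_i-x^{\alpha_i}\|_r<r^{\alpha_i}.
$$
Give $A^k$ the norm $\max\|b_i\|_rr^{\alpha_i}$. Let $G_0\subset A^k$ consist of the rows $q$ such that no monomial of $q_ix^{\alpha_i}$ is divisible by an $x^{\alpha_j}$ with $j<i$. The map $(q,c)\mapsto\sum q_ix^{\alpha_i}+c$ is an isometric isomorphism $G_0\oplus C\to A$. Hence so is its perturbation $(q,c)\mapsto qg+c$. This gives (1), with $G=G_0M$.

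No non-zero element of $\widetilde I$ is supported on $\Gamma$. So $I$ is orthogonal to the closed span of $\Gamma$ in $\mcH(s)\langle x\rangle$. Their sum is dense by (1), so it is everything. This decomposition survives extension of scalars, which gives (2).
\step2 Write $f_j=q_jg+h_j$ with $q_j\in G_0$ and $h_j\in C$. For $i<j$, let $\tau\in A^k$ be the obvious relation between the monomials $x^{\alpha_i}$ and $x^{\alpha_j}$, given by their least common multiple. Write $\tau g=q_\tau g+h_\tau$ in the same way. Then $\|q_\tau\|\leq\|\tau g\|<\|\tau\|$. Let $\rho^0$ have the rows $\epsilon_j-q_jM$ and $(\tau-q_\tau)M$, where $\epsilon_j$ is the standard basis of $A^m$. The entries of $\rho^0f$ are the $h_j$ and $h_\tau$. They vanish at $s$ by (2).

A monomial row of $A^k$ either lies in $G_0$, or is the sum of a monomial row of $G_0$ and a monomial multiple of some $\tau$, both of the same norm. So $G_0\oplus\bigoplus A\tau\to A^k$ has a section of norm $\leq1$. It still has a bounded section when $\tau$ is replaced by $\tau-q_\tau$. As
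$$
a=\sum a_j(\epsilon_j-q_jM)+\Bigl(\sum a_jq_j\Bigr)M,
$$
we get (4) for $\rho^0$. If $h_t=0$ and $a=q+c\rho^0_t$ is a relation of $f_t$, then $qf_t=0$, so $q=0$ by (1). Thus
\begin{equation}\label{eq:complete}
\rho^0\text{ is complete at every point }t\text{ with }h_t=0.
\end{equation}
This proves (3).
\step3 If $\rho$ is complete at $s$, then $\rho^0_s$ is a left multiple of $\rho_s$. After shrinking $P$, some left multiple of $\rho$ is therefore as close to $\rho^0$ as we wish. Shrinking does not increase the norm of the section found in Step 2, and a small perturbation of a split surjection is a split surjection. This gives (4).
\end{proof}

We call a Banach $R$-module \emph{topologically free} if it is isomorphic to a completed direct sum of copies of $R$.

\begin{dfn}
Let $f$ be a column of $m$ functions on an affinoid open subset $T\subset\A^n_P$. We say that $T$ is \emph{privileged} if $\mcO(T)$ is topologically free and the following holds. For every matrix $\rho$ over $\mcO(T)$ which is complete at $s$ there are, after shrinking $P$, bounded $R$-linear maps $\Sigma,\gamma$ and a bounded $R$-bilinear map $\Sigma'$ such that
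\begin{equation}\label{eq:H}
a=\Sigma(af)+\Sigma'(a,\rho f)+\gamma(a)\rho\qquad\text{for all }a\in\mcO(T)^m.
\end{equation}
\end{dfn}

This identity survives base change to any uniform Banach $R$-algebra. In particular it holds on each fiber $T_t$, with bounds independent of $t\in\mcM(P)$.

Consider finitely many conditions $|u|\leq1$ or $|u|\geq1$ with $u\in R[x]$. Attach to each of them a new variable $y$ and the equation $y-u$ or $uy-1$ respectively, and let $v$ be the column of these equations. For a polyradius $r$ in the variables $(x,y)$, the zero locus of $v$ in the corresponding polydisc is a Laurent domain $T(r)\subset\A^n_P$. For $r>1$ it is a neighborhood of $T(1)$, and it decreases to $T(1)$ in the Berkovich space as $r\to1$.

\begin{lemma}\label{lem:priv}
Let $f$ be as in Lemma \ref{lem:div}. For small $r$, and after shrinking $P$, the domain $T=T(r)$ is privileged.
\end{lemma}

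\begin{proof}
Suppose first that $T$ is a polydisc. Write $a=q+\gamma(a)\rho$ by Lemma \ref{lem:div}(4). By Lemma \ref{lem:div}(1), $q$ is a bounded linear function of $qf=af-\gamma(a)\rho f$. This is \eqref{eq:H}.

In general, apply Lemma \ref{lem:div} to the columns $v$ and $F=(f,v)$ in $A=R\langle(x,y)/r\rangle$. The Koszul relations of $v$ are complete at $s$, so (4) shows that $(v)=Gv$. Hence $(v)$ is closed, and $\mcO(T)=A/(v)\cong C$ is topologically free. We also get a bounded linear section $\iota\colon\mcO(T)\to A$ and a bounded linear map $\beta$ with $b-\iota(\bar b)=\beta(b)v$ for $b\in A$. For a row $a$ over $\mcO(T)$ put
$$
\tilde a=\bigl(\iota(a),-\beta(\iota(a)f)\bigr),\qquad\text{so that}\qquad\tilde aF=\iota(af).
$$
The rows of $\tilde\rho$, together with the Koszul relations of $F$ which involve an entry of $v$, form a matrix which is complete for $F$ at $s$. Apply \eqref{eq:H} on the polydisc to $\tilde a$, keep the first $m$ coordinates, and reduce modulo $v$. The Koszul relations disappear, and we get \eqref{eq:H} on $T$.
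\end{proof}

We also need to carry relations from one chart to another.

\begin{lemma}\label{lem:transport}
Let $(\Omega,f)$ and $(\Omega',f')$ be compatible charts, and let $z$ be a common point of rank one above $s$. Let $\rho'$ be a matrix defined near $z$ which is complete for $f'$ at $s$. Then near $z$ there is a matrix $\rho$, complete for $f$ at $s$, such that each entry of $\rho f$ is zero or an entry of $(\rho'f')\circ\phi$.
\end{lemma}

\begin{proof}
Near the image of $z$ in $\Omega\times_P\Omega'$ consider the columns
$$
F=(f(x),\,x'-\phi(x)),\qquad F'=(f'(x'),\,x-\psi(x')).
$$
A function which restricts to zero on the graph of $\phi$ lies locally in the ideal $(x'-\phi(x))$, by power series expansion, and likewise for $\psi$. So compatibility gives matrices $\alpha,\beta$ with $F'=\alpha F$ and $F=\beta F'$. Adding the Koszul relations to $\rho'$, we get a matrix $\sigma$ which is complete for $F'$. The rows of $\sigma\alpha$ and of $1-\beta\alpha$ form a complete matrix for $F$, since $a=(a\beta)\alpha+a(1-\beta\alpha)$. We restrict it to the graph of $\phi$, and delete the columns which correspond to $x'-\phi(x)$.
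\end{proof}

\subsection{The defect of flatness}
Let $V\to P$ be proper and covered by compatible charts. Let $z$ be a point of rank one of $V$ above $s$, lying in a chart $(\Omega,f)$. Rescale the coordinates so that $|x(z)|<1$. Choose Laurent conditions which hold strictly at $z$, such that $T(r)\subset\Omega$ for some $r>1$ after shrinking $P$. Lifting $f$ to the polydisc in the variables $(x,y)$ and adding the equations $v$, we get a compatible chart. It is defined on a polydisc of radius $>1$, and $z$ lies in its open unit polydisc.

By quasi-compactness, after shrinking $P$ we thus have finitely many compatible charts $f^{(j)}$ on polydiscs of radius $>1$, whose \emph{open unit} polydiscs already cover $V$. For each of them fix $\Gamma^{(j)}$, $\rho^{0,(j)}$ and $h^{(j)}$ as in Lemma \ref{lem:div}. For $t\in\mcM(P)$ put
$$
\mu(t)=\max_j\|h^{(j)}_t\|_1,
$$
where $\|\cdot\|_1$ is the Gauss norm. By \eqref{eq:complete}, this function measures the failure of flatness. We show that it controls the failure on larger polydiscs as well.

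\begin{prop}\label{prop:est}
Fix $j$. After shrinking $P$, there are a polyradius $r>1$ and a constant $c$ such that $\|h_t^{(j)}\|_r\leq c\,\mu(t)$ for all $t\in\mcM(P)$.
\end{prop}

\begin{proof}
We drop the index $j$. The notation $O(\cdot)$ refers to norms on fibers over $t$, with constants independent of $t$.
\step1 Each point $z$ of rank one of the closed unit polydisc above $s$ has a neighborhood $\Omega_z$ carrying a matrix $\rho^z$, complete at $s$, such that $\rho^zf=O(\mu)$ on every affinoid in $\Omega_z$. If $f(z)\neq0$ we take the Koszul relations. Otherwise $z$ lies in the open unit polydisc of some chart $i$, and we apply Lemma \ref{lem:transport} to $\rho^{0,(i)}$.

By compactness, after shrinking $P$ there are $u_1,\dots,u_l\in R[x]$ whose Laurent cover of the closed unit polydisc above $s$ refines the cover by the $\Omega_z$. For $0\leq k\leq l$ and $\epsilon\in\{+,-\}^k$, let $T_\epsilon$ be the domain $T(r)$ attached to the conditions $|u_i|\leq1$ for $\epsilon_i=+$ and $|u_i|\geq1$ for $\epsilon_i=-$. Here we use a single small polyradius for $x$ and the $2l$ new variables. Then $T_\emptyset$ is the polydisc of polyradius $r$, and $T_\epsilon=T_{\epsilon+}\cup T_{\epsilon-}$.

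By Lemma \ref{lem:priv}, we may assume that all $T_\epsilon$ and all $T_{\epsilon+}\cap T_{\epsilon-}$ are privileged. We may also assume that $\rho^0$ converges on $T_\emptyset$, that Lemma \ref{lem:div} holds there, and that each $T_\epsilon$ with $k=l$ lies in some $\Omega_z$. Put
$$
\lambda(t)=\max(\|h_t\|_r,\mu(t)),\qquad\delta=\mu+\lambda^2.
$$
The function $\lambda$ is continuous and vanishes at $s$, and $\delta=O(\lambda)$.
\step2 Let $\eta$ be an entry of $h$. We claim that for all $\epsilon$ and $t$ there is a row $a$ on $(T_\epsilon)_t$ with
\begin{equation}\label{eq:claim}
a=O(\lambda),\qquad\eta-af=O(\delta).
\end{equation}
We argue by descending induction on $k$. Let $k=l$, and write $\eta=bf$ with $b$ a row of $\rho^0$. By \eqref{eq:H} for $\rho^z$ we have $b=a+\gamma(b)\rho^z$, with $a=\Sigma(\eta)+\Sigma'(b,\rho^zf)=O(\lambda)$. Then $\eta-af=\gamma(b)\rho^zf=O(\mu)$.

Now let $a_+$ and $a_-$ be solutions on $T_{\epsilon+}$ and $T_{\epsilon-}$. On the intersection we have $a_+-a_-=O(\lambda)$ and $(a_+-a_-)f=O(\delta)$. By \eqref{eq:H} for $\rho^0$, and since $\rho^0f=h=O(\lambda)$,
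$$
a_+-a_-=d+c\rho^0,\qquad d=O(\delta+\lambda^2)=O(\delta),\qquad c=O(\lambda).
$$
The sequence
$$
0\to\mcO(T_\epsilon)\to\mcO(T_{\epsilon+})\oplus\mcO(T_{\epsilon-})\to\mcO(T_{\epsilon+}\cap T_{\epsilon-})\to0
$$
is exact, because $\A^n_P$ is sous-perfectoid. It splits over $R$, because its last term is topologically free. So it is exact on each fiber, with uniform bounds. Write $d=d_+-d_-$ and $c=c_+-c_-$, with $d_\pm=O(\delta)$ and $c_\pm=O(\lambda)$. The rows $a_\pm-d_\pm-c_\pm\rho^0$ glue to a row $a$ on $(T_\epsilon)_t$. It satisfies \eqref{eq:claim}, because $c_\pm\rho^0f=O(\lambda^2)$.
\step3 Take $\epsilon=\emptyset$. By Lemma \ref{lem:div}(4) we have $a=q+c\rho^0$ with $q\in G_t$ and $c=O(\lambda)$. So $\eta-qf=O(\delta)$. Project to $C_t$ using Lemma \ref{lem:div}(1). As $\eta$ lies in $C$, we get $\eta=O(\delta)$. Hence $\lambda\leq c_0(\mu+\lambda^2)$ for some constant $c_0$. Near $s$ we have $c_0\lambda\leq1/2$, and there $\lambda\leq2c_0\mu$.
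\end{proof}

\subsection{Strict transforms}

\begin{prop}\label{prop:step}
After shrinking $P$, there are $e_1,\dots,e_l\in R$ with the following properties.
\begin{enumerate}
\item The space $V$ is flat over the Zariski closed subspace $P_0=\{e_1=\dots=e_l=0\}$.
\item For each $k$, the inclusion of the open subset $P_k^\circ=\{|e_i|\leq|e_k|\neq0\text{ for all }i\}$ factors as $P_k^\circ\to P_k\to P$, with $P_k$ affinoid perfectoid. There is a closed subspace $V_k\subset V_{P_k}$, covered by compatible charts, which becomes the whole of $V$ over $P_k^\circ$.
\item At every point of $\mcM(P_k)$ above $s$, the fiber of $V_k$ is defined by a non-zero ideal in the fiber of $V$.
\end{enumerate}
\end{prop}

\begin{proof}
We shrink $P$ so that Proposition \ref{prop:est} holds for every chart.
\step1 Let $\eta=\sum\eta_\alpha x^\alpha$ be an entry of some $h^{(j)}$. Then
\begin{equation}\label{eq:coef}
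|\eta_\alpha(t)|\leq c\,r^{-\alpha}\mu(t).
\end{equation}
Let $e_1,\dots,e_l$ be the finitely many coefficients $\eta_\alpha$ with $r^\alpha\leq c$. By \eqref{eq:coef} we have $\mu=\max|e_k|$. All the $\eta_\alpha$ vanish at every point of $P_0$, so they are zero on $P_0$. Now (1) follows from \eqref{eq:complete}.
\step2 Fix $k$ and put $e=e_k$. Let $R_k^+=\mcO^+(P_k^\circ)$ and $R_k=R_k^+[1/\pi]$. This is a complete, uniform and perfect Tate ring, so $P_k=\Spa(R_k,R_k^+)$ is perfectoid. There are natural maps $P_k^\circ\to P_k\to P$. The element $e$ is not a zero divisor in $R_k$. By \eqref{eq:coef}, the quotients $\eta_\alpha/e$ lie in $R_k$ and have norm at most $cr^{-\alpha}$. Hence $h^{(j)}=e\hat h^{(j)}$, where $\hat h^{(j)}$ converges on the open polydisc of polyradius $r$ over $P_k$.
\step3 Let $Z_j\subset V$ be the part of chart $j$ in the closed unit polydisc. We show that the equations $\hat h^{(j)}$ match on the overlaps $Z_i\cap Z_j$. The following choices are made over $P$, before forming $P_k$; shrinking $P$ does not affect Step 1.

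By Lemma \ref{lem:priv}, each point of rank one of $Z_i\cap Z_j$ above $s$ has arbitrarily small privileged neighborhoods $T$ in chart $j$. We take $T$ so small that $T$ and $\phi(T)$ lie in the open polydiscs of Step 2, and that the entries of $f^{(i)}\circ\phi$ lie in the ideal generated by $f=f^{(j)}$ in $\mcO(T)$. The space $Z_i\cap Z_j$ is quasi-compact. So, after shrinking $P$, it is covered by the wide interiors of finitely many such $T$, and \eqref{eq:H} holds on each of them for $\rho^0=\rho^{0,(j)}$.

Let $\eta=e\hat\eta$ be an entry of $h^{(i)}$, and write $\eta\circ\phi=af$ on $T$. Over $P_k$, the identity \eqref{eq:H} gives
$$
a=eq+\gamma(a)\rho^0,\qquad\text{where }q=\Sigma(\hat\eta\circ\phi)+\Sigma'(a,\hat h^{(j)}).
$$
Multiplying by $f$, we get $e(\hat\eta\circ\phi)=e(qf+\gamma(a)\hat h^{(j)})$. We can cancel $e$, because $\mcO(T_{P_k})$ is topologically free over $R_k$. So $\hat\eta\circ\phi$ lies in the ideal $(f^{(j)},\hat h^{(j)})$.

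The same holds with $i$ and $j$ exchanged. Therefore there is a closed subspace $V_k\subset V_{P_k}$ which is cut out on each $Z_j$ by $\hat h^{(j)}$. The columns $(f^{(j)},\hat h^{(j)})$ on the open unit polydiscs are compatible charts for it. Over $P_k^\circ$ the element $e$ is invertible, so the new equations are redundant. This proves (2).
\step4 By construction, $e$ is a coefficient of an entry $\eta$ of some $h^{(j)}$. The series $\hat\eta$ is supported on $\Gamma^{(j)}$ and has a coefficient equal to $1$. At a point above $s$, it is therefore non-zero on the fiber of $Z_j$, by Lemma \ref{lem:div}(2). This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flatten}]
Call a family \emph{good} if it satisfies the conclusion of the theorem. This property is stable under base change, and can be checked on a finite cover by locally closed subspaces. In particular, we may assume that $V$ is covered by compatible charts. Call $s\in\mcM(P)$ \emph{bad} if $V$ is not good over any neighborhood of $s$. As $\mcM(P)$ is compact, it suffices to show that there is no bad point.

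Let $s$ be bad, and apply Proposition \ref{prop:step}. We claim that some $V_k\to P_k$ has a bad point above $s$. Suppose not. The fiber of $\mcM(P_k)\to\mcM(P)$ over $s$ is compact, so $V_k$ is good over a neighborhood of it. This neighborhood contains the preimage of a neighborhood $U$ of $s$, which we can choose independent of $k$. Pulling back along $P_k^\circ\to P_k$, we see that $V$ is good over each $P_k^\circ\cap U$. It is good over the quasi-compact space $P_0$ by Proposition \ref{prop:flat}. These subspaces cover $U$, so $s$ is not bad. This proves the claim.

Iterating, we get bad points $s,s_1,s_2,\dots$, each above the previous one. Let $L$ be the completion of the union of their residue fields. Extension of the base field is faithfully flat. So by Proposition \ref{prop:step}(3), the successive fibers give a strictly decreasing infinite sequence of closed analytic subspaces of the quasi-compact rigid variety $(V_s)_L$. This is impossible, since affinoid algebras are noetherian.
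\end{proof}

\section{Finiteness of the de Rham-Fargues-Fontaine cohomology}\label{sec:fin}

It remains to combine Theorems \ref{thm:generic} and \ref{thm:flatten} with the realization of \cite{LBV}.

\subsection{Proof of the main theorem}
We use the realization only through \cite[Theorem 6.3]{LBV}, which says the following. Let $S$ be an admissible adic space of characteristic $p$, for instance an admissible perfectoid space or a reduced separated rigid variety. Then $\dRFF_S$ sends dualizable motives to perfect complexes on $\mcX(S^{\mathrm{Perf}})$ whose cohomology sheaves are vector bundles, compatibly with pullbacks in $S$.

\begin{proof}[Proof of the main theorem]
Suppose first that $V=W\times_SP$ is of noetherian origin, with $f\colon W\to S$ proper and $S$ affinoid. Here $P$ need not be quasi-compact. By Theorem \ref{thm:generic}, proper base change and noetherian induction, there is a finite filtration of $S$ by reduced Zariski closed subspaces such that $f_*\Q$ is dualizable on each stratum $S'$. We may take $S'$ Zariski open in an irreducible affinoid, hence connected.

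Let $Q$ be the locally closed perfectoid subspace of $P$ above $S'$. Then (1) holds by \eqref{eq:dual}, and $M(V_Q/Q)$ is the pullback of $M(W_{S'}/S')$. The cohomology sheaves of $\dRFF_{S'}(W_{S'})$ are vector bundles on the connected space $\mcX(S'^{\mathrm{Perf}})$. Let $b_i(Q)$ be their ranks. Then (2) follows by pullback. The subspaces $Q$ are the strata of a filtration as in (3).

In general, cover $P$ by finitely many affinoids and apply Theorem \ref{thm:flatten}. This reduces (1) and (2) to the previous case.

For (3), it suffices to see that $V$ is locally of noetherian origin. If $V$ is flat, this is Proposition \ref{prop:flat}. If $V$ comes from rigid varieties over some field, we extend scalars to its completed perfection. A proper scheme of finite presentation over $R$ descends to a finitely generated $K$-subalgebra $A$, and the map $P\to(\Spec A)^{\an}$ factors through an affinoid.
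\end{proof}

\begin{cor}\label{cor:bound}
Let $P$ be a quasi-compact perfectoid space of characteristic $p$, and let $V\to P$ be proper and of finite presentation.
\begin{enumerate}
\item The total rank of the de Rham-Fargues-Fontaine cohomology of $V_t$ is bounded as $t$ runs through the points of rank one of $P$.
\item If $P$ is admissible, there is a dense open subset $U\subset P$ such that $\dRFF_U(V_U)$ is a perfect complex whose cohomology sheaves are vector bundles.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim follows from part (2) of the theorem, with $Q'$ a point. For the second, let $U$ be the union of the interiors of the subspaces $Q$. It is dense, since finitely many locally closed subsets $Q$ cover $P$.
\end{proof}

\subsection{On the hypotheses}
A partition of the base is clearly needed: the rank of $H^1$ drops when an elliptic curve degenerates to a nodal cubic. The next example shows that the hypotheses on $V$ are needed too.

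\begin{exm}\label{exm:sharp}
Let $R$ be the ring of continuous functions from $\N\cup\{\infty\}$ to $K$, so that $P=\Spa(R,R^\circ)$ is an admissible affinoid perfectoid space. Choose monic polynomials $g_n$ of degree $n$ with $n$ distinct roots in $K^\circ$. The sequences $(\pi^ng_n)_n$ and $(\pi^ng_n/x^n)_n$ tend to zero. They define functions $F\in R\langle x\rangle$ and $F'\in R\langle1/x\rangle$.

The fiber of $Z(F)\subset\B^1_P$ at $n$ consists of $n$ points. So Corollary \ref{cor:bound}(1) fails for a family which is defined by one equation in a disc but is not proper.

On $\{|x|=1\}$ the ideals $(F)$ and $(F')$ have the same closure. Hence $Z(F)$ and $Z(F')$ glue to a closed subspace of $\mathbb P^1_P$. It is proper and locally defined by one equation, and its fiber at $n$ again consists of $n$ points. So in Definition \ref{dfn:fp} one cannot replace ideals by their closures.
\end{exm}

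\begin{rmk}
For a family which is not flat, our subspaces $Q$ are cut out by functions defined on the open subsets $P_k^\circ$, and not by functions on $P$. We do not know whether a stratification by Zariski closed subspaces always exists locally on $P$. By the proof above, it would suffice to show that every proper family of finite presentation is locally of noetherian origin.
\end{rmk}

\end{document}
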